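\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Graded nilpotent Lie algebras with pure cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positively graded Lie algebra is pure if each of its cohomology
groups is concentrated in a single weight. The known finite
dimensional examples are the abelian algebras, the Heisenberg
algebras and the Cartan $(2,3,5)$ algebra. We prove that there are no
others of step at most three, none whose automorphism group has rank
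at least two, and none whose dimension exceeds an explicit polynomial
bound in the step. In particular, in any fixed step the abelian and
the Heisenberg algebras are the only pure algebras of large dimension.
\end{abstract}

\section{Introduction.}

A standard way of doing analysis on a graded nilpotent group, or on a
manifold modeled on one, is to trade the de Rham complex for a smaller
complex built out of the cohomology of the Lie algebra $\g$. This is
the Rumin complex \cite{rumin}. The price is that the differentials
are no longer of first order. The grading splits each $H^q(\g)$ into
weight spaces, and a differential is a matrix of operators whose
orders are differences of weights. The spread of the weights then
enters the analytic results, as in the work of Pansu-Rumin \cite{pr}
on $\ell^{q,p}$ cohomology.

The difficulty disappears when each $H^q(\g)$ has only one weight. We
then call $\g$ \emph{pure}. Three kinds of examples are classical, and
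we refer to them as \emph{standard}: the abelian algebras, the
Heisenberg algebras, and the Cartan algebra, i.e., the free three-step
nilpotent algebra on two generators.\footnote{For the Heisenberg
algebra of dimension $2h+1$ the weights are the integers from $0$ to
$2h+2$ other than $h+1$. For the Cartan algebra they are
$0,1,4,6,9,10$.} Purity is the hypothesis under which Haller
\cite{haller} defines the analytic torsion of the Rumin complex. The
three cases give respectively the torsion of Ray-Singer, the contact
torsion of Rumin-Seshadri \cite{rs}, and Haller's torsion of $(2,3,5)$
distributions. Haller points out that the hypothesis appears to be
very restrictive and that no other examples are known. This raises the
problem of whether every pure algebra is standard. We are not aware of
an earlier answer even for two-step algebras.

The natural tool is the graded Euler characteristic
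$$P(T)=\prod_a(1-T^a)^{\dim\g_a}$$ of Deninger-Singhof \cite{ds},
whose use as a test for purity is due to Haller: if $\g$ is pure then
$P$ has only $\dim\g+1$ non-zero terms. For two-step algebras this
says that all zeros of a binary Krawtchouk polynomial are integers,
the kind of condition familiar from Lloyd's theorem on perfect codes
\cite{ms}. The test does not solve the problem. It is passed by the
dimension vector $(5,1,1)$, by $(m,2)$ whenever $m+4$ is a square, and
by $(m,3)$ whenever $3m+16$ is an even square.

In this paper we prove that a pure algebra $\g$ of dimension $n$ and
step $s$ is standard in each of the following cases:
\begin{itemize}
\item $s\leq 3$;
\item the automorphism group of $\g$ has rank at least two;
\item $n>2\cdot10^{11}\,s^7(\log_2 n)^3$.
\end{itemize}
Thus the problem is settled completely in step at most three, in every
step for algebras with a second grading, and in every step for all but
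finitely many dimensions. We do not obtain the full classification.
What remains open is the existence of a pure algebra of step at least
four, of dimension polynomially bounded in the step, whose dilations
form a maximal torus of automorphisms.

This text is organized as follows. Section \ref{weights} derives
arithmetic and analytic constraints on the set of weights. Its
starting point is a form of the Herzog-K\"uhl equations \cite{hk} for
pure resolutions. The idea of examining the prime factors of the
product of the missing weights comes from the theory of perfect codes
\cite[Ch.~6]{ms}.

Section \ref{small} treats steps two and three. The infinite families
that pass the numerical test are excluded by a syzygy which any two
quadratic elements of an exterior algebra possess.

Section \ref{arbitrary} deals with arbitrary step and ends with the
main theorem (Theorem \ref{main}). The bound on the dimension comes
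from a $p$-adic estimate together with a Wronskian argument in the
manner of Brownawell-Masser \cite{bm}. A second grading is handled by
turning it into differential identities for a product of sines.

Section \ref{appendix} contains the construction of the syzygy and the
facts from number theory that we quote.

\subsection{Some notational conventions.}\label{notation}

Throughout, $\g=\bigoplus_{a\geq1}\g_a$ is a non-zero finite
dimensional graded Lie algebra over $\C$.\footnote{A real graded Lie
algebra is pure, or standard, exactly when its complexification is. So
the results apply over $\mathbb{R}$, with the rank computed after
complexification.} We give $\g_a^*$ the weight $a$; this grades the
complex $\bigwedge\g^*$ and its cohomology. If $H^1(\g)$ has a single
weight then $\g$ is generated in a single degree, and we rescale the
grading so that this degree is $1$.

\emph{From now on $\g$ is pure and is generated by $\g_1$.} Let $s$ be
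its step and $n_a=\dim\g_a$, so that $n_a\geq1$ exactly for
$1\leq a\leq s$. Set
$$m=n_1,\qquad n=\sum n_a,\qquad N=\sum an_a,\qquad g=N-n,$$
$$A=\prod a^{n_a},\qquad A_2=\sum a^2n_a,\qquad
e_d=\sum_{d\mid a}n_a.$$ Note that $s\leq n$, and that $e_d$ is the
order of vanishing of $P$ at a primitive $d$-th root of unity.

Write $P=\sum c_xT^x$ and $X=\{x: c_x\neq0\}$. Then $c_0=1$, $c_1=-m$,
and $X\subset[0,N]$ is symmetric under $x\mapsto N-x$. A \emph{gap} is
an integer in $[0,N]$ that is not in $X$; the letter $\gamma$ always
denotes a gap. We put $\theta=T\,d/dT$ and
$$\psi(v)=\prod_a\sin(av)^{n_a},$$ which is a constant multiple of
$e^{-iNv}P(e^{2iv})$. Finally $v_p$ is the $p$-adic valuation, and
$\dig(k)$ is the sum of the binary digits of $k$.

\section{Weights and gaps.}\label{weights}

We repeatedly use the following consequence of the Vandermonde
determinant: a non-zero polynomial that vanishes to order $e$ at $T=1$
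has at least $e+1$ terms.

The polynomial $P$ is the graded Euler characteristic of
$\bigwedge\g^*$, hence of $H^\bullet(\g)$. By purity it has at most
$n+1$ terms, and it vanishes to order $n$ at $1$. So $|X|=n+1$, and
the groups $H^0(\g),\dots,H^n(\g)$ are non-zero with distinct weights.
In particular there are exactly $g$ gaps, there is no cohomology whose
weight is a gap, and $c_x=(-1)^q\dim H^q(\g)$ if $H^q(\g)$ has weight
$x$.

\begin{lemma}\label{abelian}
If $\g_1$ contains an abelian subalgebra $E$ of dimension $t$, then
$t\in X$.
\end{lemma}

\begin{proof}
The space $\bigwedge^t\g_1^*$ consists of cocycles of weight $t$, and
it restricts onto $H^t(E)\neq0$.
\end{proof}

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[(a)] For $x\in X$ we have
$c_x\prod_{y\in X,\,y\neq x}(y-x)=n!\,A$.
\item[(b)] No two elements of $X$ differ by a prime larger than $n$.
\item[(c)] $3\sum_{x\in X}(2x-N)^2=(n+1)(n+2)A_2$.
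\item[(d)] A residue class modulo $d$ that meets $X$ contains at least
$e_d+1$ elements of $X$. In particular $2e_d\leq n-1$ for $d\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar x=x-N/2$. Then
\begin{equation}\label{expansion}
\sum_xc_xe^{\bar xu}=(-1)^n\prod_a\left(2\sinh\frac{au}{2}\right)^{n_a}
=(-1)^nAu^n\left(1+\frac{A_2}{24}u^2+\cdots\right).
\end{equation}
So $\sum c_xf(x)=(-1)^nn!\,A$ for every monic polynomial $f$ of degree
$n$. Taking for $f$ the polynomial that vanishes on $X\setminus\{x\}$
gives (a). Since $c_x$ is an integer and $s\leq n$, (b) follows.

By (a) and the usual formula for divided differences of a power,
$\sum c_x\bar x^{n+2}=(-1)^nn!\,A\,h_2$, where $h_2$ is the complete
symmetric function of degree two in the numbers $\bar x$, $x\in X$.
These numbers sum to zero, so $h_2=\frac12\sum\bar x^2$. Comparison
with \eqref{expansion} gives (c).

The part of $P$ with exponents in a given class modulo $d$ is
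divisible by $(1-T^d)^{e_d}$, because $P$ is. This proves the first
claim in (d). For the second, use the classes of $0$ and $1$.
\end{proof}

Let us restate these facts in terms of the gaps. We have
$A_2=n+3g+\sum(a-1)(a-2)n_a$ and
$3\sum_{x=0}^N(2x-N)^2=N(N+1)(N+2)$. Thus (c) becomes
\begin{equation}\label{moment}
3\sum_\gamma(2\gamma-N)^2=g^3-g+(n+1)\Big(3g(g-1)-(n+2)\sum_a(a-1)(a-2)n_a\Big).
\end{equation}
The cases $x=0$ and $x=1$ of (a) become
\begin{equation}\label{products}
\prod_\gamma\gamma=\frac{N!}{n!\,A},\qquad
\prod_\gamma(\gamma-1)=\frac mN\cdot\frac{N!}{n!\,A}.
\end{equation}

\begin{lemma}\label{dyadic}
Let $g\geq1$, and let $M$ be the largest value of $v_2$ on the
integers in $(n,N]$. Then
\begin{equation}\label{twoadic}
2v_2(A)-g+2+2\dig(g-1)\leq 2M+v_2(m)-v_2(N).
\end{equation}
\end{lemma}

\begin{proof}
Each $\gamma(\gamma-1)$ is even, so \eqref{products} gives
\begin{equation}\label{exact}
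g\leq2v_2(N!/n!)-2v_2(A)+v_2(m)-v_2(N).
\end{equation}
Choose $k_0\in(n,N]$ with $v_2(k_0)=M$. Every other $k$ in this
interval has $v_2(k)\leq v_2(k-k_0)$. Therefore
$v_2(N!/n!)\leq M+v_2((g-1)!)=M+g-1-\dig(g-1)$.
\end{proof}

In step at least three the gaps have to be numerous.

\begin{lemma}\label{manygaps}
If $s\geq3$, then $3g(g-1)\geq2n_3(n+2)$ and $g>N/20$.
\end{lemma}

\begin{proof}
The numbers $2\gamma-N$ are $g$ distinct integers of the same parity.
So the left side of \eqref{moment} is at least $g^3-g$, which gives
the first inequality.

Up to a scalar there is only one polynomial supported on $X$ that
vanishes to order $n$ at $1$. Hence $P$ is a multiple of
$\prod_\gamma(\theta-\gamma)\,(1-T)^N$. Equivalently, $\psi$ is a
non-zero multiple of
$$\prod_\gamma\big(\partial_v-i(2\gamma-N)\big)\sin^Nv.$$ By the
symmetry of the gaps, the operator here is a monic polynomial in
$\partial_v$ of degree $g$ with non-negative coefficients. As
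$\psi(\pi/3)=0$, it suffices to show that in the expansion
$\sin^N(\pi/3+u)=\sum\phi_ju^j$ we have $\phi_j>0$ for all
$j\leq N/20$.

Write $\cot(\pi/3+u)=\sum\kappa_ku^k$. Then $\kappa_0=1/\sqrt3$, and
for $k\geq1$
$$|\kappa_k|\leq\sum_{l\in\Z}|\pi/3+l\pi|^{-k-1}
\leq\sum_{l\in\Z}(\pi/3+l\pi)^{-2}=\frac43.$$ We have $\phi_0>0$.
Suppose that $\phi_i\geq6\phi_{i-1}$ for $1\leq i\leq j$, and that
$j+1\leq N/20$. Then
$$(j+1)\phi_{j+1}=N\sum_{k=0}^j\kappa_k\phi_{j-k}\geq
N\phi_j\left(\frac1{\sqrt3}-\frac4{15}\right)\geq\frac{3}{10}N\phi_j.$$
So $\phi_{j+1}\geq6\phi_j$, and induction completes the proof.
\end{proof}

\section{Lie algebras of small step.}\label{small}

In this section we write $z=n_2$ and $w=n_3$. The coefficients of $P$
satisfy a short recurrence. Together with Lemma \ref{basic}(b) it
usually forces the interval $(n,N]$ to be free of primes, and we play
this against a lower bound for the length of the interval. The facts
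about primes that we use are listed in Sec. \ref{primes}.

\subsection{The two-step setting.}

Let $s=2$, so that $g=z$, $N=m+2z$ and $A=2^z$. Logarithmic
differentiation of $P$ gives $(1-T^2)\theta P=-(mT+NT^2)P$, i.e.,
$$xc_x+mc_{x-1}+(N-x+2)c_{x-2}=0.$$ Since $c_N\neq0$, no two gaps are
consecutive. If $p\in(n,N]$ were prime then, by Lemma \ref{basic}(b),
both $p$ and $p+1$ would be gaps. So \emph{$(n,N]$ contains no prime}.

Suppose that $z\geq2$. Let $\gamma_1$ be the smallest gap, and put
$Y=N-2\gamma_1$. We have two upper bounds:
\begin{equation}\label{upper}
6Y^2\leq z(z-1)(3N-2z+4),\qquad Y^2\leq4(z-1)(N-z+2).
\end{equation}
The first follows from \eqref{moment} and the symmetry of the gaps; it
is an equality for $z=2$. For the second, recall the Krawtchouk
polynomials, defined by $\sum_jK_j(x)T^j=(1+T)^{N-x}(1-T)^x$. They
satisfy \cite[Ch.~5]{ms}
$$\binom NxK_j(x)=\binom NjK_x(j),\qquad
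(j+1)K_{j+1}=(N-2x)K_j-(N-j+1)K_{j-1}.$$ As $c_x=(-1)^xK_x(z)$, the
gaps are the $z$ zeros of $K_z$. So the numbers $N-2\gamma$ are the
eigenvalues of the symmetric tridiagonal matrix with zero diagonal and
off-diagonal entries $\sqrt{j(N-j+1)}$, $1\leq j\leq z-1$. The last of
these entries is the largest, and the bound follows.

The lower bound for $Y$ cannot be read off from $P$. It uses the Lie
algebra itself.

\begin{lemma}\label{lower}
Let $s=2$ and $z\geq2$. Then $3Y\geq N+4z-8$, and $3Y\geq N+4z-6$ if
$N$ is even.
\end{lemma}

\begin{proof}
The complex $\bigwedge\g^*$ is the Koszul complex of $z$ quadratic
elements $\omega_1,\dots,\omega_z$ of $\bigwedge\g_1^*$. Its first
Koszul homology in weight $x$ is the weight $x$ part of $H^{x-1}(\g)$.
The exact sequences
$$H_1(\omega_1,\dots,\omega_{r-1})_{x-2}\longrightarrow
H_1(\omega_1,\dots,\omega_{r-1})_x\longrightarrow
H_1(\omega_1,\dots,\omega_r)_x$$ show that a class of lowest weight in
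$H_1$ survives when an element is added to the list. By Lemma
\ref{pencil}, applied to $\omega_1,\omega_2$, there is therefore an
$x$ such that $H^{x-1}(\g)$ has weight $x$ and
$x\leq\lceil(m+5)/3\rceil$. If $m$ is even we may take
$x\leq\lceil(m+4)/3\rceil$.

The sign of $c_x$ is $(-1)^{x-1}$. If there were no gap below $x$, it
would be $(-1)^x$ by Lemma \ref{basic}(a). So $\gamma_1\leq x-1$. Thus
$3\gamma_1\leq m+4$, and $3\gamma_1\leq m+3$ for even $m$. Substitute
$m=N-2z$.
\end{proof}

\begin{prop}\label{twostep}
A pure algebra of step two is a Heisenberg algebra.
\end{prop}

\begin{proof}
Note that if $z$ is odd then, by symmetry, $N$ is even and $N/2$ is a
gap.

Let $z=1$. Then $m$ is even and $m/2+1$ is a gap. By Lemma
\ref{abelian} the bracket on $\g_1$ has no isotropic subspace of that
dimension. So it is non-degenerate, and $\g$ is a Heisenberg algebra.
It remains to exclude $z\geq2$, in which case $m\geq3$.

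Let $z=2$. Then $Y^2=N\leq3Y$ and $N\geq7$. So $N=9$, $m=5$ and
$\gamma_1=3$. But two alternating forms $\omega_1,\omega_2$ on $\C^5$
have a common isotropic subspace of dimension $3$. Indeed, choose
$v\neq0$ in the kernel of $\omega_1$, and a hyperplane $H\ni v$ on
which $\omega_2(v,-)$ vanishes. Both forms descend to the three
dimensional space $H/\C v$. There they kill a non-zero bivector, which
is necessarily decomposable. This contradicts Lemma \ref{abelian}.

Let $z=3$. Lemma \ref{lower} and \eqref{upper} give
$(N+6)^2\leq27N-18$, so $N\leq9$. As $N=m+6$ is even and $m\geq3$,
this is impossible.

Let $4\leq z\leq7$. Lemma \ref{lower} and the first bound in
\eqref{upper} give the second column of the table below. The third
column lists the $N$ in this range, even if $z$ is odd, for which
$(N-z,N]$ contains no prime. The last two columns give the two sides
of \eqref{twoadic}.
$$\begin{array}{c|c|l|c|l}
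z & N\leq & N & \text{left} & \text{right}\\ \hline
4 & 34 & 27,\ 28 & 10 & 6,\ 4\\
5 & 55 & 28,\ 36,\ 52 & 9 & 5,\ 9,\ 7\\
6 & 96 & 95,\ 96 & 12 & 4,\ 7\\
7 & 136 & 96,\ 120,\ 122,\ 124,\ 126 & 13 & 6,\ 4,\ 7,\ 5,\ 9
\end{array}$$
Only $z=5$, $N=36$ survives. Here \eqref{products} shows that $17$ or
$34$ is a gap. The first is adjacent to the gap $18$. The second would
give $Y\geq32$, contrary to \eqref{upper}.

Finally let $z\geq8$. Lemma \ref{lower} and the second bound in
\eqref{upper} give $(N+4z-8)^2\leq36(z-1)(N-z+2)$. With $N=26(z-1)+t$
this reads $12(z-1)(2t-23)+(t-4)^2\leq0$. Hence
$$N\leq26z-15.$$ By \eqref{twoadic} we have $2^{z+4}\leq N^3$, so
$z\leq23$ and $N\leq583$. Since $(n,N]$ consists of $z$ composite
numbers, we get first $z\leq17$ and $N\leq427$, and then $z\leq13$ and
$N\leq323$.

The only multiples of $32$ up to $323$ that lie in a run of at least
eight composite numbers are $288\in[284,292]$ and $320\in[318,330]$.
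The bound $N\leq26z-15$ prevents $(n,N]$ from lying in either run, so
$M\leq4$. Also $m\equiv N$ modulo $2$ and $m<512$, so the right side
of \eqref{twoadic} is at most $15$. For $z=8,\dots,13$ the left side
is $16,13,16,17,20,19$. Thus $z=9$ and $64\mid m$, which leaves
$N\in\{82,146,210\}$. The primes $79$ and $139$ exclude the first two
values. For $N=210$ we have $n=201$, $m=192$ and $v_2(N!/n!)=9$, and
\eqref{exact} reads $9\leq5$.
\end{proof}

\subsection{The three-step setting.}

Let $s=3$, so that $g=z+2w$ and $v_2(A)=z$. This time
$$(1+T)(1-T^3)\,\theta P=-\big(mT+(2m+2z)T^2+(N+m)T^3+NT^4\big)P,$$
and so
\begin{multline}\label{rec}
xc_x+(x-1+m)c_{x-1}+(2m+2z)c_{x-2}\\
+(N+m-x+3)c_{x-3}+(N-x+4)c_{x-4}=0.
\end{multline}

\begin{lemma}\label{dichotomy}
If $s=3$ and $(n,N]$ contains a prime, then at least two of
$c_2,c_3,c_4$ vanish.
\end{lemma}

\begin{proof}
Let $p$ be the prime. By Lemma \ref{basic}(b), $p+i\notin X$ whenever
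$i\in X$; in particular $p<N$. The interval $[p,p+4]$ meets $X$, as
otherwise \eqref{rec} would give $c_N=0$. For $x=p+4$ all five
coefficients in \eqref{rec} are positive, so the interval contains at
least two elements of $X$. Hence at least two of $0,\dots,4$ are not
in $X$.
\end{proof}

\begin{prop}\label{threestep}
A pure algebra of step three is the Cartan algebra.
\end{prop}

\begin{proof}
Suppose first that $(n,N]$ contains no prime. By Lemma \ref{manygaps}
we have $N<20g$, i.e., $n<0.95N$, and so $N<7481$. The bounds on runs
of composite numbers now give in turn $g\leq33$, $N<660$, $g\leq17$,
$N<340$ and $g\leq13$. We also have $g\geq3$ and
$3g(g-1)\geq2w(n+2)$. For $g=3,\dots,13$ the latter bounds $n$ by
$$7,\ 16,\ 28,\ 43,\ 61,\ 82,\ 106,\ 133,\ 163,\ 196,\ 232$$
respectively. This leaves three possibilities.

The first is $g\geq10$ with $(n,N]\subset[114,126]$. Then $w=1$, or
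else $w=2$ and $g=13$. In both cases the left side of \eqref{twoadic},
which equals $g-4w+2+2\dig(g-1)$, is at least $10$. But $M\leq3$, and
$m=n-g+w$ lies in $[101,107]$, so the right side is at most $9$.

The second is $n=23$, $g=5$. Then $(m,z,w)=(19,3,1)$, and
\eqref{twoadic} reads $5\leq4$.

The third is $n=7$, $g=3$. Then $(m,z,w)=(5,1,1)$ and
$$P=1-5T+9T^2-6T^3+6T^7-9T^8+5T^9-T^{10}.$$ The brackets
$\bigwedge^2\g_1\to\g_2$ and $\g_1\otimes\g_2\to\g_3$ are given by a
two-form $\omega$ and a non-zero linear form $\ell$ on $\g_1$. The
Jacobi identity says that $\ell\wedge\omega=0$. So $\ker\ell$ is
abelian of dimension $4$, contrary to Lemma \ref{abelian}.

Thus $(n,N]$ contains a prime, and by Lemma \ref{dichotomy} two of
$c_2,c_3,c_4$ vanish. We have
$$c_2=\binom m2-z,\qquad c_3=mz-\binom m3-w,$$ and \eqref{rec} for
$x=3,4$ gives
\begin{align}
3c_3+(m+2)c_2&=m(2m+2z)-(N+m),\label{three}\\
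4c_4+(m+3)c_3+(2m+2z)c_2&=(m-1)(N+m).\label{four}
\end{align}
By Lemma \ref{basic}(d), $w\leq m+z-1$ and $z\leq m+w-1$.

Assume that $c_2\neq0$, so that $c_3=c_4=0$. Then $X$ meets all
classes modulo $3$, and Lemma \ref{basic}(d) gives $2w\leq m+z-2$.
Hence $z\leq3m-4$. From $c_3=0$ we get $(m-1)(m-2)<6z$, so $m\leq19$.
Eliminating $N$ and $z$ from \eqref{three} and \eqref{four} gives
$2c_2^2-(4m^2-2)c_2+m^2(m^2-1)=0$, that is
$$(2m^2-1)^2-2(2c_2-2m^2+1)^2=-1.$$ The positive solutions of the Pell
equation $x^2-2y^2=-1$ have $x=1,7,41,239,1393,\dots$, so $m=2$. But
then $z=1$ and $c_2=0$, a contradiction.

So $c_2=0$. Then $N=m^2+3w$, $c_3=(m^3-m)/3-w$ and
$w\leq(m-1)(m+2)/2$. If $c_4=0$ then \eqref{four} gives
$w=(m^3-m)/12$, so that $c_3\neq0$ and $m\in\{3,4,5\}$. The
corresponding pairs $(n,N)$ are $(8,15)$, $(15,31)$ and $(25,55)$. As
$0,1,3,N-1,N\in X$, the differences $14-3$, $31-0$ and $54-1$
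contradict Lemma \ref{basic}(b).

Therefore $c_3=0$ and $w=(m^3-m)/3$. The bound on $w$ forces $m=2$. So
$\g$ is a five dimensional quotient of the Cartan algebra, and is
equal to it.
\end{proof}

\section{Lie algebras of arbitrary step.}\label{arbitrary}

\subsection{A bound on the dimension.}

By Lemma \ref{basic}(a), if $A$ is divisible by a high power of $p$
and $c_x$ is small, then unusually many elements of $X$ are
$p$-adically close to $x$. This cannot happen in all residue classes
at once. So our first task is to find in every class an $x$ with small
$c_x$.

\begin{lemma}\label{wronskian}
Let $d\geq2$ and $n\geq4d^2s^2$. Then every residue class modulo $d$
contains an element $x\in X$ with $x\leq d^2s^2$.
\end{lemma}

\begin{proof}
For a $d$-th root of unity $\zeta$ put $R_\zeta(T)=P(\zeta T)$. For a
non-empty set $S$ of such roots put
$$W_S=\det\big(\theta^iR_\zeta/R_\zeta\big)_{0\leq i<|S|,\ \zeta\in S}.$$
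This is the Wronskian of the $R_\zeta$, $\zeta\in S$, divided by their
product, so it is non-zero exactly when they are linearly independent.
The entries of the column $\zeta$ are regular at $0$ and $\infty$.
They have poles of order less than $d$ at the roots of $R_\zeta$, and
there are at most $s^2$ distinct roots. So the rational function $W_S$
has degree at most $d^2s^2$.

We claim that all the $R_\zeta$ are linearly independent. If not, let
$S$ be a minimal dependent set. After rotating $T$ we may assume that
$1\in S$; let $\zeta\neq1$ be another element. The sets
$S\setminus\{1\}$ and $S\setminus\{\zeta\}$ give bases of the same
space, so their Wronskians are proportional. This means that
$R_1/R_\zeta$ is a constant multiple of
$W_{S\setminus\{1\}}/W_{S\setminus\{\zeta\}}$, and so has degree at
most $2d^2s^2$. On the other hand, by Lemma \ref{basic}(d) it vanishes
at $T=1$ to order at least $(n+1)/2>2d^2s^2$. The claim follows.

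The part of $P$ with exponents congruent to $r$ is
$P_r=d^{-1}\sum_\zeta\zeta^{-r}R_\zeta$. By the claim it is non-zero;
let $x$ be its smallest exponent. The Wronskian of all the $R_\zeta$
is unchanged when $R_1$ is replaced by $dP_r$, so it is divisible by
$T^x$. As $R_\zeta(0)=1$, the corresponding $W_S$ vanishes at $0$ to
order at least $x$. Hence $x\leq d^2s^2$.
\end{proof}

\begin{prop}\label{bound}
If $\g$ is pure of step $s\geq3$, then
$n\leq2\cdot10^{11}\,s^7(\log_2n)^3$.
\end{prop}

\begin{proof}
Lemma \ref{basic}(c) gives $A_2\leq3N^2/n$, and the Cauchy-Schwarz
inequality gives $g^2\leq(n-m)A_2$. So $n-m>n/1200$ by Lemma
\ref{manygaps}. Every degree $a\geq2$ has a prime factor, so there is
a prime $p\leq s$ with
$$v_p(A)\geq e_p>\frac n{1200s}.$$ Put $L=2\log_2n$; it is at least
$\log_2N$ and at least $\log_2(n+1)$. Let $d=p^K$ be the smallest
power of $p$ with $d\geq2400sL$, so that $d\leq2400s^2L$. If
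$n<4d^2s^2$ we are done, so assume that Lemma \ref{wronskian} applies.

Choose residue classes $C_1\supset\dots\supset C_K$, with $C_k$ a
class modulo $p^k$, such that $|X\cap C_k|\leq(n+1)/p^k$. Take
$x\in X\cap C_K$ with $x\leq d^2s^2$. The number of $y\neq x$ in $X$
that are congruent to $x$ modulo $p^k$ is at most
$\lfloor n/p^k\rfloor$ for $k\leq K$. It is at most $n/d$ for $k>K$,
and it is zero for $k>L$. Therefore
$$v_p\Big(\prod_{y\in X,\,y\neq x}(y-x)\Big)\leq v_p(n!)+\frac{nL}d.$$
Also $|c_x|$ is at most the number of subsets of size at most $x$ in a
set of size $n$. So $|c_x|\leq(n+1)^x$ and $v_p(c_x)\leq d^2s^2L$. Now
Lemma \ref{basic}(a) gives
$$\frac n{1200s}<v_p(A)\leq d^2s^2L+\frac n{2400s}.$$ Hence
$n\leq2400\,d^2s^3L\leq4800^3s^7(\log_2n)^3$, and
$4800^3<2\cdot10^{11}$.
\end{proof}

\subsection{A second grading.}

By the rank of $\g$ we mean the dimension of a maximal torus of its
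automorphism group.

\begin{prop}\label{rank}
A pure algebra of rank at least two has step at most three.
\end{prop}

\begin{remark}
The proof has three parts. We first convert the second grading into
two differential identities for $\psi$. The first identity gives
linear relations among the $n_a$, of the kind that Stieltjes found for
zeros of solutions of second order equations, and these force
$s\leq6$. The second identity excludes $s=4,5,6$.
\end{remark}

\begin{proof}
Assume that $s\geq4$. A maximal torus containing the dilations
provides a second $\Z$-grading, compatible with the first and not
proportional to it. Let $(a_j,b_j)$, $1\leq j\leq n$, be the bidegrees
of a homogeneous basis. The bigraded Euler characteristic
$\prod_j(1-T^{a_j}U^{b_j})$ involves only the powers $T^x$ with
$x\in X$. So for every $\epsilon$ the function
$$\Psi(v,\epsilon)=\prod_j\sin(a_jv+b_j\epsilon)$$ of $v$ lies in the
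span $\E$ of the functions $e^{i(2x-N)v}$, $x\in X$.

The space $\E$ has dimension $n+1$ and is invariant under
translations. It contains $\psi,\psi',\dots,\psi^{(n)}$, which vanish
at $0$ to orders $n,n-1,\dots,0$, and so form a basis. The function
$\partial_\epsilon^k\Psi(v,0)$ vanishes at $0$ to order at least $n-k$
and has the parity of $n-k$. For $k\leq n$ it is therefore a real
linear combination of $\psi^{(k)},\psi^{(k-2)},\dots$. In particular
$\partial_\epsilon\Psi(v,0)=c\psi'$. Replace $b_j$ by $b_j-ca_j$,
which amounts to translating $v$ by $-c\epsilon$. The $b_j$ are now
real, not all zero, and $\partial_\epsilon\Psi(v,0)=0$.

Put $u=\psi''/\psi$ and $l_k=\sum_jb_j^k(\log\sin)^{(k)}(a_jv)$. The
polar part of $l_k$ at any point $v_0$ is a multiple of
$(v-v_0)^{-k}$. As $l_1=0$, the cases $k=2$ and $k=4$ give
\begin{align}
l_2&=\kappa u+\text{const},\label{second}\\
l_4+3l_2^2&=\mu\,(u''+2u'\psi'/\psi+u^2)+\text{const}\cdot
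u+\text{const}.\label{fourth}
\end{align}
Here $\kappa\neq0$, because $l_2=-\sum b_j^2/\sin^2(a_jv)$ has a pole
at $0$.

Fix $1\leq d\leq s$, and write $e=e_d\geq1$ and $t=v-\pi/d$. Then
$$\psi'/\psi=e/t+\rho_d+2\sigma_dt+3\tau_dt^2+\cdots,$$ where, with
$f=\cos/\sin^3$,
$$\rho_d=\sum_{d\nmid a}an_a\cot\frac{\pi a}d,\qquad
3\tau_d=\sum_{d\nmid a}a^3n_a\,f\Big(\frac{\pi a}d\Big),$$
$$-6\sigma_d=\sum_{d\mid a}a^2n_a+
3\sum_{d\nmid a}\frac{a^2n_a}{\sin^2(\pi a/d)}.$$ The residue of
$u=(\psi'/\psi)'+(\psi'/\psi)^2$ at $\pi/d$ is $2e\rho_d$. So
\eqref{second} gives $\rho_d=0$.

For $0<r<d/2$ put
$$w_d(r)=\sum_{a\equiv r}an_a-\sum_{a\equiv-r}an_a,$$ the congruences
being modulo $d$. Then $\sum_rw_d(r)\cot(\pi r/d)=0$. If $d$ is an odd
prime, it follows from Chowla's theorem (Sec. \ref{primes}) that all
$w_d(r)$ vanish. The same holds for $d=4,6,8$, as long as $d\leq s$.
For $d=4$ it is clear. For $d=6$ we have $3w_6(1)+w_6(2)=0$ and
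$w_6(1)-w_6(2)=w_3(1)=0$. For $d=8$ we have
$$(\sqrt2+1)w_8(1)+w_8(2)+(\sqrt2-1)w_8(3)=0$$ and
$w_8(1)-w_8(3)=w_4(1)=0$.

Thus the Laurent polynomial $\sum_aan_a(T^a-T^{-a})$ vanishes at the
$d$-th roots of unity for all of these $d\leq s$. It has at most $2s$
zeros in $\C^\times$. The number of zeros just found is at least
$18,22,32,44,60$ as soon as $s\geq7,8,11,13,17$ respectively. This
excludes $7\leq s\leq28$. For $s\geq29$ there are four primes in
$(s/2,s]$, and they contribute at least $2s-2$ zeros in addition to
the $22$ of order at most $8$. So $s\leq6$.

For $s=4,5,6$ the equations $w_d(r)=0$ are easily solved. For $s=4$
they say that
$$n_1=3n_3,\qquad 2n_2=n_1+4n_4.$$ For $s=5$ and $s=6$ they say that
$(n_1,\dots,n_s)$ is proportional to $(20,15,10,5,2)$ and to
$(30,30,20,15,6,5)$ respectively.

We turn to \eqref{fourth}. Together with \eqref{second} it shows that,
for $\lambda=\mu-3\kappa^2$ and some constant $\nu$, the polar part of
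$$\lambda u^2+2\mu u'\psi'/\psi+\nu u$$ at $\pi/d$ is a multiple of
$t^{-4}$. Note that $(\lambda,\mu)\neq(0,0)$. We have
$$u=e(e-1)t^{-2}+(4e+2)\sigma_d+(6e+6)\tau_dt+\cdots,$$ and the
coefficients of $t^{-1}$ and $t^{-2}$ give
\begin{align}
\tau_d\big(\lambda(e_d^2-1)+2\mu\big)&=0,\label{tau}\\
\sigma_d\big(\lambda(8e_d+4)-8\mu\big)+\nu&=0\qquad\text{if }
e_d\geq2.\label{sigma}
\end{align}
By \eqref{tau}, $e_d$ is the same for all $d$ with $\tau_d\neq0$.

Note that $f>0$ on $(0,\pi/2)$. For $s=5$ the numbers $\tau_3$ and
$\tau_5$ are positive multiples of $-30f(\pi/3)$ and
$-300f(\pi/5)-150f(2\pi/5)$, while $e_3\neq e_5$. For $s=6$ the
numbers $\tau_4$ and $\tau_6$ are positive multiples of $240f(\pi/4)$
and $-720f(\pi/6)-720f(\pi/3)$, while $e_4\neq e_6$. Both cases are
thus excluded.

Let $s=4$. Then $\tau_4$ is a positive multiple of $n_1-27n_3\neq0$.
So $2\mu=-\lambda(n_4^2-1)$ and $\lambda\neq0$. By \eqref{sigma},
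\begin{equation}\label{constant}
\sigma_d\,(2e_d+n_4^2)\quad\text{is the same for all $d$ with
$e_d\geq2$}.
\end{equation}
Next, $\tau_3$ is a positive multiple of
$n_1-8n_2+64n_4=3(16n_4-n_1)$. So $n_3=n_4$ or $n_1=16n_4$.
Accordingly $(n_1,\dots,n_4)$ is $j(6,7,2,2)$ or $j(48,30,16,3)$ for
an integer $j\geq1$.

In the first case $e_3=e_4=2j$, but $-6\sigma_3=282j$ and
$-6\sigma_4=260j$. This contradicts \eqref{constant}. In the second
case \eqref{constant} for $d=1,2,3$ reads
$$360(194+9j)=744(66+9j)=1008(32+9j).$$ The first equality forces
$j=6$, and then the second fails.
\end{proof}

An algebra of step one is abelian. So Propositions \ref{twostep},
\ref{threestep}, \ref{bound} and \ref{rank} combine to give our main
result.

\begin{theorem}\label{main}
Let $\g$ be a pure Lie algebra of dimension $n$ and step $s$. Suppose
that $s\leq3$, or that $\g$ has rank at least two, or that
$n>2\cdot10^{11}\,s^7(\log_2n)^3$. Then $\g$ is abelian, a Heisenberg
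algebra, or the Cartan algebra.
\end{theorem}

Since $(\log_2n)^3=O(n^{1/8})$, we obtain the following.

\begin{cor}
There is an effective absolute constant $C$ such that every pure Lie
algebra of step $s$ and dimension greater than $Cs^8$ is abelian or a
Heisenberg algebra.
\end{cor}

\section{Appendix.}\label{appendix}

We supply the two kinds of auxiliary statements used above.

\subsection{A syzygy of two quadrics.}

Two generic quadratic elements of an exterior algebra satisfy more
relations than a count of dimensions predicts. This was noticed by
Fr\"oberg-L\"ofwall \cite{fl}. The Hilbert series of the quotient is
studied in terms of lattice paths by Crispin
Qui\~nonez-Lundqvist-Nenashev \cite{cln} and by Boij-Lundqvist
\cite{bl}, and the threshold of about $m/3$ below is the one that
those paths predict. We give a direct proof of the statement that we
need.

\begin{lemma}\label{pencil}
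Let $V$ be a vector space of dimension $m\geq2$, and let
$\omega_1,\omega_2\in\bigwedge^2V$. Then the first Koszul homology of
$\omega_1,\omega_2$ on $\bigwedge V$ is non-zero in some weight at
most $\lceil(m+4)/3\rceil$ if $m$ is even, and at most
$\lceil(m+5)/3\rceil$ if $m$ is odd. Here $V$ has weight $1$ and the
Koszul generators have weight $2$.
\end{lemma}

\begin{proof}
Adding a variable to $V$ tensors the homology with an exterior algebra
on one generator. So it suffices to treat $m=2h$. Put
$$j=\lfloor(h+2)/3\rfloor\geq1,\qquad k=3j-2\leq h.$$ We show that the
homology is non-zero in weight $2j+h-k=\lceil(m+4)/3\rceil$. By
semicontinuity we may take a general pair. It has the form
$\omega_1=\sum u_i$, $\omega_2=\sum\lambda_iu_i$, where
$u_i=x_i\wedge y_i$ for a basis $x_1,y_1,\dots,x_h,y_h$ of $V$ and the
$\lambda_i$ are distinct.

Let $R=\C[u_1,\dots,u_k]/(u_1^2,\dots,u_k^2)$, graded by degree in the
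$u_i$. The subspace $R\,x_{k+1}\cdots x_h$ of $\bigwedge V$ is a
weight space for the torus that scales $x_i$ and $y_i$ by inverse
factors. So it is a direct summand for the action of $\omega_1$ and
$\omega_2$, which act on it as $\ell_0=\sum_{i\leq k}u_i$ and
$\ell_1=\sum_{i\leq k}\lambda_iu_i$. We must find a relation between
$\ell_0$ and $\ell_1$, with coefficients in $R_{j-1}$, that is not a
Koszul relation.

Let $S_i$ be the space of symmetric polynomials in $i$ variables, and
let $S=\bigoplus S_i$ with the shuffle product $*$. This is the free
commutative algebra on $S_1=\C[t]$. Indeed
$t^{r_1}*\dots*t^{r_i}$ is a non-zero multiple of the monomial
symmetric function with exponents $r_1,\dots,r_i$. There is a
surjective homomorphism
$$\ev:S\to R,\qquad\ev(F)=\sum_{|I|=i}F(\lambda_I)\prod_{l\in I}u_l
\quad(F\in S_i).$$ It sends the elements $L_0=1$ and $L_1=t$ of $S_1$
to $\ell_0$ and $\ell_1$. It is injective on the elements of $S_i$ of
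degree at most $k-i$. To see this, multiply an element of the kernel
by the Vandermonde determinant. The product vanishes on
$\{\lambda_1,\dots,\lambda_k\}^i$ and has degree less than $k$ in each
variable, so it is zero.

Let $\Phi\in S_j$ be the divided difference of
$\prod_{i\leq k}(t-\lambda_i)$ at $t_1,\dots,t_j$. Then $\Phi\neq0$
and $\ev(\Phi)=0$. The degree of $\Phi$ is $k-j+1=2j-1$, so each of
its monomials has an exponent equal to $0$ or $1$. Hence
$$\Phi=L_0*\alpha+L_1*\beta,\qquad\alpha,\beta\in S_{j-1},\quad
\deg\alpha\leq2j-1,\quad\deg\beta\leq2j-2.$$ This gives the relation
$\ell_0\ev(\alpha)+\ell_1\ev(\beta)=0$.

Suppose that $\ev(\alpha)=\ell_1\eta$ and $\ev(\beta)=-\ell_0\eta$
with $\eta\in R_{j-2}$ (so $\eta=0$ if $j=1$). Let $R'\subset R$ be
the image of the polynomials of degree at most $2j-2$ in all the
$S_i$. It is stable under multiplication by $\ell_0$. It is also
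stable under the operator $D=\sum\partial/\partial u_i$, defined on
square-free monomials, because $D\ev(F)$ is the image of
$$\sum_{l=1}^kF(t_1,\dots,t_{i-1},\lambda_l)
-\sum_{l=1}^{i-1}F(t_1,\dots,t_{i-1},t_l).$$ The operators $\ell_0$
and $D$ generate an action of $\mathfrak{sl}_2$ in which $R_i$ has
weight $2i-k$. This is negative for $i=j-2$, so $\ell_0$ is injective
on $(R/R')_{j-2}$. Therefore $\eta=\ev(G)$ with $\deg G\leq2j-2$. The
elements $\alpha-L_1*G$ and $\beta+L_0*G$ of $S_{j-1}$ lie in the
kernel of $\ev$ and have degree at most $2j-1=k-(j-1)$. So they
vanish, and then $\Phi=0$, a contradiction.
\end{proof}

\subsection{Facts from number theory.}\label{primes}

Let $\vartheta(x)=\sum_{p\leq x}\log p$. Rosser-Schoenfeld
\cite[Theorems 9 and 10]{rosser} show that $\vartheta(x)<1.01624x$ for
$x>0$ and $\vartheta(x)>0.98x$ for $x\geq7481$. It follows that
$(0.95N,N]$ contains a prime for all $N\geq7481$.

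Below this bound we use the table of primes. The successive record
gaps between consecutive primes, from length $4$ on, are as follows.
$$\begin{array}{c|ccccccccc}
\text{first prime}&7&23&89&113&523&887&1129&1327&9551\\ \hline
\text{length}&4&6&8&14&18&20&22&34&36
\end{array}$$ A gap of length $l$ contains $l-1$ composite numbers.
The gaps of length at least $9$ that begin below $330$ begin at $113$,
$139$, $181$, $199$, $211$, $241$, $283$, $293$ and $317$. Their
lengths are $14$, $10$, $10$, $12$, $12$, $10$, $10$, $14$ and $14$.

The proof of Proposition \ref{rank} uses two further results.
Ramanujan \cite{ramanujan} proved that $(x/2,x]$ contains at least
four primes for $x\geq29$. Chowla \cite{chowla} proved that for an odd
prime $p$ the numbers $\cot(\pi r/p)$, $0<r<p/2$, are linearly
independent over $\mathbb{Q}$.

\end{document}
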